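\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\P{{\mathbb{P}}}
\def\CP{{\C\P^2}}
\def\CPb{{\overline{\C\P^2}}}

\title{An exotic $\CP \# 4\CPb$ from nine lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reyes and Urz\'ua proved that rational blowdown of a rational surface can produce a minimal symplectic exotic $\CP \# 4\CPb$. We give a short proof with a new example, built from the nine lines $(x^3-y^3)(y^3-z^3)(z^3-x^3)=0$. Minimality follows from the nefness of one divisor $4K_X+\Delta$, where $\Delta$ has coefficients $1$, $2$ and $3$. The proof uses no elliptic fibration, no singular surface and no discrepancies.
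\end{abstract}

\maketitle

\section{Introduction} \label{s1}

A smooth $4$-manifold is an \textit{exotic} $\CP \# b^- \CPb$ if it has the homeomorphism type of this connected sum and a different diffeomorphism type. We call it \textit{minimal} if it contains no smoothly embedded sphere of self-intersection $-1$. The rational blowdown of Fintushel--Stern \cite{FS97} and Park \cite{P97} gave exotic manifolds with $b^-=7,6,5$ (see \cite{P05,SS05,PSS05}, and \cite{LP07,PPS09} for complex surfaces). Smaller values of $b^-$ have been reached by other methods, such as symplectic sums and torus surgeries \cite{AP10} or, recently, covers of Godeaux surfaces \cite{Sz26}. Baykur, Korkmaz and Simone \cite[Question 2]{BKS22} asked whether rational blowdowns of rational surfaces can also go below $b^-=5$. The main theorem of Reyes and Urz\'ua \cite[Theorem 1.1]{RU25} says that they can.

\begin{theorem}[Reyes--Urz\'ua] \label{main}
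Some nonsingular projective rational surface contains disjoint Wahl chains whose rational blowdown is a minimal symplectic $4$-manifold homeomorphic, but not diffeomorphic, to $\CP \# 4\CPb$.
\end{theorem}

The proof in \cite{RU25} starts with $25$ curves on an elliptic surface with singular fibers $2I_4+2I_2$. A computer search selects $14$ of them, and a sequence of blow-ups producing two Wahl chains. These are contracted to get a singular surface $W$, and $K_W$ is shown to be ample by means of the sixteen discrepancies, whose common denominators along the two chains are $3$ and $700$. Minimality is deduced from the ampleness of $K_W$ in \cite[Theorem 2.3]{RU25}; see also the earlier theorem of \c{S}uvaina \cite[Theorem A]{Su14}.

The purpose of this note is to give a simpler proof of Theorem \ref{main}. (We do not revisit the other results of \cite{RU25}, such as the examples with $b^+=3$.) There are two changes.

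The first is the criterion for minimality, proved in Section \ref{s2}. It is enough that $mK_X+\Delta$ be nef on the nonsingular surface $X$, for some $m>0$ and \textit{some} divisor $\Delta$ supported on the chains. Nothing has to be contracted, intersection numbers equal to zero do no harm, and we are free to choose small coefficients for $\Delta$.

The second is the example, given in Section \ref{s3}. It comes from the classical dual Hesse arrangement, whose incidences can be read from a $3\times 3$ array. The sum of its nine lines lies in $|-3K_{\P^2}|$ and has only triple points, which at once reduces nefness to a check on the lines and the exceptional curves. We blow up the plane $24$ times, against $20$ in \cite{RU25}, so the gain is in the description of $X$ and in the verification, and not in the Picard number.

Several ideas are borrowed. Excluding a symplectic $(-1)$-sphere by showing that its area would be negative is the last step of \cite[Theorem 2.3]{RU25}, and comparing the canonical and symplectic classes of a rational blowdown goes back to Park \cite{P05}. Testing nefness on an effective representative, and killing the fundamental group with a sphere that joins two chains, are techniques of Lee and Park \cite{LP07} which \cite{RU25} also uses. Mihajlovi\'c \cite{M19} worked directly with lines and conics in the plane to obtain $b^-=8,9$.

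\section{Nef divisors and exotic $4$-manifolds} \label{s2}

\begin{definition}
Let $0<a<n$ be coprime integers, and expand $\frac{n^2}{na-1}=[b_1,\ldots,b_r]$ as a Hirzebruch--Jung continued fraction, with $b_i\geq 2$. A \textit{Wahl chain} of type $(n,a)$ in a nonsingular surface is a sequence of nonsingular rational curves $C_1,\ldots,C_r$ with $C_i^2=-b_i$, $C_i\cdot C_{i+1}=1$, and no other intersections.
\end{definition}

The chain $[4]$ has type $(2,1)$. If $[b_1,\ldots,b_r]$ has type $(n,a)$, then
\begin{equation} \label{wahl}
\begin{aligned}
\alpha[b_1,\ldots,b_r]&:=[2,b_1,\ldots,b_{r-1},b_r+1] && \text{has type } (2n-a,n),\\
\beta[b_1,\ldots,b_r]&:=[b_1+1,b_2,\ldots,b_r,2] && \text{has type } (n+a,a).
\end{aligned}
\end{equation}
This is Wahl's recursion; see \cite{W81} and \cite[Proposition 3.11]{KSB88}.

A Wahl chain is negative definite, and the boundary of its regular neighborhood is a lens space with fundamental group of order $n^2$. By \cite{Mum61}, suitably based meridians $\mu_i$ of the curves $C_i$ satisfy in this group
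\begin{equation} \label{meridians}
\mu_{i+1}=\mu_i^{b_i}\mu_{i-1}^{-1} \quad (1\leq i<r), \qquad \text{where } \mu_0=1.
\end{equation}
The same lens space bounds a rational homology ball $B_{n,a}$, and the map $\pi_1(\partial B_{n,a})\to \pi_1(B_{n,a})$ is onto \cite{FS97,P97}. Let $C\subset X$ be a union of disjoint Wahl chains, and let $X^0$ be the complement of an open regular neighborhood of $C$. The \textit{rational blowdown} $Y$ of $C$ is obtained by filling each boundary component of $X^0$ with the corresponding $B_{n,a}$.

As in \cite{RU25}, we need two results from symplectic topology.
\begin{itemize}
\item[(S)] If $\omega$ is a K\"ahler form on $X$, then the neighborhood and the gluing can be chosen so that $\omega|_{X^0}$ extends to a symplectic form $\omega_Y$ on $Y$ \cite[Theorem 1.3]{Sy01}.
\item[(L)] If a closed symplectic $4$-manifold with $b^+=1$ contains a smoothly embedded sphere of self-intersection $-1$, then it contains a symplectic one. See \cite{LL95} and \cite[Theorem 1]{Li99}, which rest on the work of Taubes.
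\end{itemize}

\begin{theorem} \label{min}
Let $X$ be a nonsingular projective rational surface, and let $C\subset X$ be a union of disjoint Wahl chains, with $s$ curves in total and $K_X^2+s>0$. Suppose that $N=mK_X+\Delta$ is nef, where $m$ is a positive integer and $\Delta$ is a divisor supported on $C$. Then, for a suitable K\"ahler form on $X$, the symplectic rational blowdown $Y$ of $C$ is minimal. It has $b^+=1$ and $b^-=9-K_X^2-s$.
\end{theorem}

\begin{proof}
We identify homology and cohomology by Poincar\'e duality. Let $V\subset H_2(X,\R)$ be the orthogonal complement of the curves of $C$. Its signature is $(1,9-K_X^2-s)$. Let $k\in V$ be the orthogonal projection of $K_X$.

Apply (S) to any K\"ahler form $\omega$. Since $\partial X^0$ consists of rational homology spheres, Mayer--Vietoris gives isometries $H_2(Y,\R)\simeq H_2(X^0,\R)\simeq V$, and this computes $b^\pm$. The two symplectic forms agree on $X^0$, hence so do their canonical classes. Thus
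\begin{equation} \label{classes}
K_Y\cdot e=K_X\cdot e=k\cdot e, \qquad [\omega_Y]\cdot e=[\omega]\cdot e \qquad \text{for all } e\in V.
\end{equation}
The surgery lowers the Euler characteristic by $s$ and raises the signature by $s$, so $k^2=K_Y^2=2\chi_{\text{top}}(Y)+3\operatorname{sign}(Y)=K_X^2+s>0$. Therefore $k^{\perp}\subset V$ is negative definite. The set
$$S=\{e\in V \colon e^2=k\cdot e=-1\}$$
is a translate of $\{v\in k^\perp \colon v^2=-1-1/k^2\}$, and so it is compact. It does not depend on $\omega$.

Fix an ample divisor $H$ on $X$, and an integer $t>0$ with $mt>H\cdot e$ for all $e\in S$. The divisor $H+tN$ is ample, being the sum of an ample and a nef divisor. We now take $\omega$ in its class. If $Y$ is not minimal, then by (L) it contains a symplectic $(-1)$-sphere, whose class $e$ lies in $S$ by adjunction. As $\Delta\cdot e=0$, we get from \eqref{classes} the contradiction
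\[ 0<[\omega_Y]\cdot e=(H+tN)\cdot e=H\cdot e-mt<0. \qedhere \]
\end{proof}

\begin{corollary} \label{exotic}
If moreover $K_X^2+s=5$ and $X\setminus C$ is simply connected, then $Y$ is an exotic $\CP\#4\CPb$.
\end{corollary}

\begin{proof}
The space $X^0$ is a deformation retract of $X\setminus C$, and the fundamental group of each $B_{n,a}$ comes from its boundary. So $Y$ is simply connected by the Seifert--van Kampen theorem. Its intersection form has $(b^+,b^-)=(1,4)$, and it is odd because $8$ does not divide the signature $-3$. Hence it is $\langle 1\rangle\oplus 4\langle -1\rangle$, and $Y$ is homeomorphic to $\CP\#4\CPb$ by Freedman's theorem \cite{F82}. A diffeomorphism between them would preserve orientations, since the signature is not zero. There is none, because $Y$ is minimal and $\CP\#4\CPb$ is not.
\end{proof}

\section{Exotic $\CP\#4\CPb$} \label{s3}

Let $\zeta$ be a primitive cube root of $1$. We number the lines of the dual Hesse arrangement in $\P^2_{\C}$ as follows.
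$$
\begin{array}{c|ccc}
 & c=0 & c=1 & c=2\\ \hline
x=\zeta^c y & L_4 & L_7 & L_3\\
y=\zeta^c z & L_5 & L_8 & L_9\\
z=\zeta^c x & L_2 & L_6 & L_1
\end{array}
$$
The lines in each row are concurrent. Three lines, one from each row, are concurrent exactly when their exponents add up to $0$ modulo $3$, that is, when their columns are all equal or all different. This gives twelve triple points, which account for all $36$ pairs of lines. We name each point by its three lines, and split the points in two lists:
$$T=\{148,\ 126,\ 238,\ 347,\ 452,\ 563,\ 678,\ 895\}, \qquad T'=\{139,\ 157,\ 279,\ 469\}.$$
In $T$ the order of the digits matters. Let $X\to\P^2_{\C}$ be the composition of the following blow-ups, where strict transforms keep their names.

\begin{framed}
\begin{enumerate}
\item Blow up each triple point $ijk\in T\cup T'$, with exceptional curve $E_{ijk}$.
\item For each $ijk\in T$, blow up $E_{ijk}\cap L_k$, with exceptional curve $F_{ijk}$.
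\item Blow up $E_{678}\cap F_{678}$, with exceptional curve $G_0$.
\item Blow up $E_{148}\cap L_4$, then $G_1\cap L_4$, then $G_2\cap L_4$, with exceptional curves $G_1$, $G_2$, $G_3$ in this order.
\end{enumerate}
\end{framed}

There are $12+8+1+3=24$ blow-ups, so $K_X^2=-15$.

\begin{proposition} \label{chains}
The sequences of curves
\begin{align*}
A&=(F_{678},L_8,E_{895},L_9),\\
B&=(G_2,G_1,E_{148},L_1,E_{126},L_2,E_{238},L_3,E_{347},L_4,E_{452},L_5,E_{563},L_6,E_{678},L_7)
\end{align*}
are disjoint Wahl chains in $X$, with types and continued fractions
$$(7,4):[2,6,2,3], \qquad (1376,997):[2,2,3,3,2,4,2,4,2,6,2,4,2,4,3,4].$$
\end{proposition}

\begin{proof}
Each line contains four triple points, so after step (1) the $L_i$ are disjoint $(-3)$-curves. After step (2), each $E_{ijk}$ with $ijk\in T$ is a $(-2)$-curve meeting $L_i$, $L_j$ and no other line. Counting last digits in $T$, we find at this stage $L_8^2=-6$, $L_1^2=L_4^2=L_9^2=-3$, and $L_i^2=-4$ for the other five lines. Step (3) separates $F_{678}$ from $E_{678}$ and gives $F_{678}^2=-2$, $E_{678}^2=-3$. Step (4) inserts $G_1,G_2,G_3$ between $E_{148}$ and $L_4$, and gives $E_{148}^2=-3$, $G_1^2=G_2^2=-2$, $L_4^2=-6$. So $A$ and $B$ are disjoint chains with the stated self-intersections.

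By \eqref{wahl}, the chain $[2,6,2,3]=\alpha\beta^2[4]$ has type $(7,4)$. For $B$, we start from $[4]$ and apply in turn the operations in the left column:
$$
\begin{array}{ccl}
\alpha^2 & [2,2,6] & (4,3)\\
\alpha^2\beta^2 & [2,2,4,2,6,2,4] & (24,17)\\
\alpha^2\beta^2 & [2,2,4,2,4,2,6,2,4,2,4] & (140,99)\\
\alpha\beta & [2,3,2,4,2,4,2,6,2,4,2,4,3] & (379,239)\\
\alpha^2\beta & [2,2,3,3,2,4,2,4,2,6,2,4,2,4,3,4] & (1376,997).
\end{array}
$$
In each product the rightmost operation acts first.
\end{proof}

Put $C=A\cup B$. Let $\Delta$ be the divisor supported on $C$ whose coefficients are
$$(1,2,2,2) \ \text{ along } A, \qquad (1,2,3,3,\ldots,3,3,2) \ \text{ along } B.$$

\begin{proposition} \label{nef}
The divisor $N=4K_X+\Delta$ is nef.
\end{proposition}

\begin{proof}
Let $L=L_1+\cdots+L_9$. On the plane we have $3K+L\sim 0$. Blowing up a point that lies on $d$ of the curves $L_i$ replaces $3K+L$ by its pull-back plus $3-d$ times the exceptional curve. As $d\leq 3$ at every step, $3K_X+L\sim R$ for an effective divisor $R$ made of exceptional curves. Every $L_i$ has coefficient at least $2$ in $\Delta$, so the right side of
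$$3N\sim 4R+(3\Delta-4L)$$
is effective. It therefore suffices to check $N\cdot\Gamma\geq 0$ when $\Gamma$ is a curve of $C$ or an exceptional curve of $X\to\P^2_{\C}$.

Let $\Gamma$ be a curve of $C$ with $\Gamma^2=-b$. Let $w$ be its coefficient in $\Delta$, and let $w',w''$ be those of its neighbors, a missing neighbor counting as $0$. By adjunction,
$$N\cdot\Gamma=4(b-2)-bw+w'+w''.$$
Along $A$ this gives $0,7,0,0$. Along $B$ it gives $0$ on the first three curves, and $0,3$ on the last two. On the other curves of $B$ we have $w=w'=w''=3$, so $N\cdot\Gamma=b-2\geq 0$.

The thirteen exceptional curves outside $C$ are $(-1)$-curves, so for them we need $\Delta\cdot\Gamma\geq 4$. The curve $G_0$ meets $F_{678}$ and $E_{678}$, and the curve $G_3$ meets $G_2$ and $L_4$. In both cases $\Delta\cdot\Gamma=1+3$. Each of the seven remaining $F_{ijk}$ meets $E_{ijk}$ and $L_k$, and each of the four $E_{ijk}$ with $ijk\in T'$ meets three lines. So each of these eleven curves meets at least two curves of $C$ with coefficient at least $2$.
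\end{proof}

We can now prove Theorem \ref{main}, in the following explicit form.

\begin{theorem}
For a suitable K\"ahler form on $X$, the symplectic rational blowdown $Y$ of $A\cup B$ is a minimal exotic $\CP\#4\CPb$.
\end{theorem}

\begin{proof}
By Proposition \ref{chains}, $C$ is a union of disjoint Wahl chains with $s=20$ curves, so $K_X^2+s=5$. Theorem \ref{min} applies by Proposition \ref{nef}. By Corollary \ref{exotic}, it remains to show that $\pi_1(X\setminus C)$ is trivial.

As $X$ is simply connected, this group is normally generated by the meridians of the curves of $C$. By \eqref{meridians}, it is normally generated by the meridians $g$ of $F_{678}$ and $h$ of $G_2$, the first curves of the two chains. Their orders divide $7^2$ and $1376^2$ respectively. Again by \eqref{meridians}, $g^2$ is a meridian of $L_8$, and $h^3$ is a meridian of $E_{148}$. The sphere $F_{148}$ meets $C$ transversally in exactly two points, one on $L_8$ and one on $E_{148}$. The annulus $F_{148}\setminus C$ thus shows that $g^2$ is conjugate to $h^{-3}$. Since $1376=2^5\cdot 43$ is prime to $7$, we get $g^2=h^3=1$. Finally $7$ is odd and $1376$ is prime to $3$, so $g=h=1$.
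\end{proof}

\end{document}
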